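\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Span}{span}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Automorphism groups of circular free spectrahedra]{Automorphism groups of circular free spectrahedra and of cocompact matrix convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{free spectrahedron, linear matrix inequality, matrix convex set, free automorphism, circular domain, Reinhardt domain, completely positive, ternary ring of operators}
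\subjclass[2020]{47L25, 32H02 (Primary); 46L07, 32M15, 52A05 (Secondary)}

\begin{document}

\begin{abstract}
This article determines the free automorphisms of every bounded circular free spectrahedron and, more generally, of every bounded circular matrix convex domain. They were previously known for spectraballs and for special families of Reinhardt free spectrahedra. We show that the orbit of the origin is a linear slice of the domain, cut out by explicit linear equations in the coefficients of a minimal pencil. Every automorphism is a linear map followed by an explicit M\"obius transformation. This settles McCullough's conjecture that a circular free spectrahedron without a spectraball summand has only linear automorphisms: it is true in at most two variables and false in three or more. We then drop circularity. We prove that if the free automorphisms of a bounded matrix convex domain act cocompactly on its first level, then the domain is freely bianalytic to a product of matrix balls.
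\end{abstract}

\maketitle

\section{Introduction}

This section introduces the objects of study and presents three theorems. Subsection \ref{context} gives the background and Subsection \ref{defs} the notation. The theorems appear in Subsections \ref{sub-circ}--\ref{sub-cocpt}, each with a comparison to earlier work. Subsection \ref{guide} outlines the remaining sections.

All Hilbert spaces are complex, $V=\CC^g$, and $T\succ0$ means that the operator $T$ is positive and invertible.

\subsection{Context}\label{context}

Free spectrahedra are the matrix solution sets of linear matrix inequalities. Linear maps between them are governed by complete positivity \cite{HKM13,DDSS,Z}. Nonlinear maps arise when one asks in how many ways a matrix inequality can be made convex by a change of variables. Augat, Helton, Klep and McCullough \cite{AHKM} and Helton, Klep, McCullough and Vol\v ci\v c \cite{HKMV} described the bianalytic maps between free spectrahedra under genericity hypotheses. The second paper also treats all spectraballs. For matrix balls and polydiscs see \cite{Pop,MT}.

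Circular free spectrahedra, whose pencils were described in \cite{EHKM}, are in general not covered by these results. The problem of finding their automorphisms was taken up by McCullough and Tuovila \cite{MTu}, who solved it for a family of Reinhardt free spectrahedra in two variables. McCullough \cite{Mc} solved it for hyper-Reinhardt free spectrahedra and proposed a conjecture for the general case. A further Reinhardt case is treated by Ben Jemaa and McCullough \cite{BM}. Our purpose is to solve the problem for all circular domains, including those defined by operator pencils.

\subsection{Pencils, LOI domains and free maps}\label{defs}

\subsubsection{LOI domains}
A \textbf{pencil} is a linear map $\Lambda:V\to B(\cH)$, $\Lambda(x)=\sum_jA_jx_j$. It is a \textbf{matrix pencil} if $\dim\cH<\infty$. We regard a $g$-tuple of matrices as a matrix over $V$ and apply $\Lambda$ entrywise. An operator on $\cH$ acts diagonally on $\cH^n$, and a point $a\in V$ is identified with $I_n\otimes a\in M_n(V)$. Put
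$$L(X)=I+\Lambda(X)+\Lambda(X)^*,\qquad D_\Lambda(n)=\{X\in M_n(V)\colon L(X)\succ0\}.$$
The sequence $D_\Lambda=(D_\Lambda(n))_n$ is a \textbf{LOI domain}, where LOI stands for linear operator inequality. By the Effros--Winkler theorem \cite{EW}, the LOI domains are exactly the open matrix convex sets containing $0$. For a matrix pencil, $D_\Lambda$ is an (open) \textbf{free spectrahedron}. If moreover $\Lambda(x)\Lambda(y)=0$ for all $x,y$, then $D_\Lambda=\{X\colon\|\Lambda(X)\|<1\}$ is a \textbf{spectraball}. A \textbf{matrix ball} is the sequence of open unit balls of $M_n(M_{p\times q})$, $n\in\NN$.

A LOI domain $D=D_\Lambda$ is \textbf{bounded} if $D(1)$ is bounded. It is \textbf{nondegenerate} if $D(1)$ contains no complex line through $0$, that is, if $\Lambda$ is injective. It is \textbf{circular} if it is invariant under $X\mapsto e^{i\theta}X$, and \textbf{Reinhardt} if it is invariant under independent rotations of the $g$ coordinates. A nondegenerate circular LOI domain is bounded.

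\subsubsection{Free maps}
A \textbf{free map} between LOI domains is a sequence of holomorphic maps $D(n)\to D'(n)$ which respects direct sums and similarities. It is \textbf{bianalytic} if it has an inverse which is a free map. The group of bianalytic self-maps of $D$ is denoted by $\Aut(D)$.

\subsubsection{The canonical pencil}
Let $D=D_\Lambda$, and let $\cS$ be the operator system generated by the range of $\Lambda\oplus0:V\to B(\cH\oplus\CC)$. Let $\cA$ be the injective envelope of $\cS$, faithfully represented on a Hilbert space. The resulting map $V\to\cA$ is the \textbf{canonical pencil} of $D$.

A matrix pencil is \textbf{minimal} if no restriction to a proper reducing subspace defines the same domain. For a free spectrahedron, ``canonical'' may be read as ``minimal'' in Theorem \ref{main-circ}; see Lemma \ref{canon}.

\subsection{Automorphisms of circular domains}\label{sub-circ}

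Let $D$ be a nondegenerate LOI domain with canonical pencil $\Lambda$. Its \textbf{symmetric part} $V_s$ is the set of all $b\in V$ such that
\begin{equation}\label{sym}
\Lambda(x)\Lambda(b)=\Lambda(b)\Lambda(x)=0,\qquad \Lambda(x)\Lambda(b)^*\Lambda(y)\in\Lambda(V)\qquad(x,y\in V).
\end{equation}
It is a complex subspace of $V$. For a minimal matrix pencil it is found by solving a finite system of linear equations.

\begin{theorem}[Automorphisms of circular domains]\label{main-circ}
Let $D$ be a bounded circular LOI domain with canonical pencil $\Lambda$.
\begin{enumerate}
\item For $b\in D(1)\cap V_s$ and $B=\Lambda(b)$, the formula
$$\Lambda(\varphi_b(X))=B+(I-BB^*)^{1/2}\Lambda(X)\big(I+B^*\Lambda(X)\big)^{-1}(I-B^*B)^{1/2}$$
defines an automorphism $\varphi_b$ of $D$.
\item Every automorphism of $D$ is uniquely of the form $\varphi_b\circ T$, where $b\in D(1)\cap V_s$ and $T$ is a linear automorphism of $D$.
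\item The slice $(D(n)\cap M_n(V_s))_n$ is linearly equivalent to a product of matrix balls.
\end{enumerate}
In particular, the orbit of $0$ is $D(1)\cap V_s$, and all automorphisms are linear if and only if $V_s=0$.
\end{theorem}

The proof is in Subsection \ref{proof-circ}. By Lemma \ref{canon}, the linear automorphisms are induced by the $*$-automorphisms of $C^*(\Lambda(V))$ which preserve $\Lambda(V)$.

For spectraballs the first condition in (\ref{sym}) is automatic, and the automorphisms were found in \cite[Corollary 1.3]{HKMV}. The second condition is the analog of the one defining the ternary subspace of Kaneda and Paulsen \cite{KP}. The commutative model for the theorem is due to Braun, Kaup and Upmeier \cite{KU,BKU}, and we apply their result to $D(1)$. The step from $D(1)$ to the relations (\ref{sym}) rests on a convexity property of the set of all bianalytic maps defined on $D$. We obtain this property from complete positivity.

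\subsection{McCullough's conjecture}\label{sub-conj}

McCullough conjectured in \cite[\S1.5]{Mc} that a circular free spectrahedron with no spectraball as a direct summand has only linear automorphisms. We say that $D$ has a \textbf{spectraball summand} if $D=D_1\cap D_2$, where $D_1$ is a spectraball and $D_2\neq D$ is a free spectrahedron, both possibly degenerate. This includes direct summands of a minimal pencil as well as Cartesian factors.

\begin{theorem}\label{main-conj}
\begin{enumerate}
\item Let $g\le2$. A bounded circular free spectrahedron with a nonlinear automorphism is a spectraball, or is linearly equivalent to the product of the free disc $\{\|X\|<1\}$ and a free spectrahedron in one variable.
\item For every $g\ge3$ there is a bounded Reinhardt free spectrahedron which has no spectraball summand and has an automorphism moving $0$.
\end{enumerate}
\end{theorem}

See Subsection \ref{proof-conj} for the proof. The statement which replaces the conjecture is Corollary \ref{normal}, a normal form for all bounded circular domains with a nonlinear automorphism. Corollary \ref{reinhardt} specializes Theorem \ref{main-circ} to Reinhardt domains.

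\subsection{Domains with a cocompact automorphism group}\label{sub-cocpt}

We call $D$ \textbf{cocompact} if some compact subset of $D(1)$ meets every orbit of $\Aut(D)$ in $D(1)$. In the last theorem no circularity is assumed.

\begin{theorem}[Rigidity of cocompact domains]\label{main-cocpt}
For a bounded LOI domain $D$ the following are equivalent:
\begin{enumerate}
\item $D$ is cocompact.
\item $\Aut(D)$ is transitive on $D(1)$.
\item $D$ is bianalytic to a product of matrix balls.
\end{enumerate}
\end{theorem}

The proof is in Subsection \ref{proof-cocpt}. Frankel \cite{Fr} proved that a bounded convex domain in $\CC^g$ which covers a compact complex manifold is symmetric. Theorem \ref{main-cocpt} is a free counterpart in which the group need not be discrete and only domains of Cartan type I occur. We borrow Frankel's method of affine rescaling to reduce it to Theorem \ref{main-circ}.

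The closest noncommutative result we know of is by Neal and Russo \cite{NR}. They show that an operator space $E$ is a ternary ring of operators if the unit balls of $M_n(E)$, $n\ge2$, are symmetric. There the domain is a ball from the outset and the hypothesis concerns the higher levels. Example \ref{unbounded} shows that boundedness is needed in Theorem \ref{main-cocpt}.

\subsection{Reader's guide}\label{guide}

Section \ref{sec-products} parametrizes the bianalytic maps defined on a LOI domain by a compact convex set of associative products. Section \ref{sec-circ} proves Theorems \ref{main-circ} and \ref{main-conj}. Its central step is Lemma \ref{opposite}. Section \ref{sec-cocpt} combines the same lemma with rescaling to prove Theorem \ref{main-cocpt}.

\section{Bianalytic maps and associative products}\label{sec-products}

This section develops the tool used in the rest of the paper, Corollary \ref{convex}.

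Near $0$, at each level, a free map has an expansion $F(X)=\sum_kf_k(X,\ldots,X)$. Here the $f_k:V^k\to V$ are multilinear maps, extended to matrices by the rule of matrix multiplication \cite{KVV}. We call $F$ \textbf{normalized} if $f_0=0$ and $f_1=\mathrm{id}$, and we call $f_2$ its \textbf{quadratic term}. A bianalytic map between LOI domains becomes normalized after composition with an affine map, and its image is then still a LOI domain.

For an associative product $m$ on $V$ let $V^+$ be the unitization of $(V,m)$, and put
$$\Phi_m(X)=(1-X)^{-1}-1,$$
the inverse being taken in $M_n(V^+)$. These are the \emph{convexotonic} maps of \cite{AHKM}.

\begin{theorem}\label{products}
Let $D$ be a nondegenerate LOI domain and $m:V\times V\to V$ a bilinear map. The following are equivalent:
\begin{enumerate}
\item $m$ is the quadratic term of a normalized bianalytic map $F$ from $D$ onto a LOI domain.
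\item For the canonical pencil $\Lambda$ of $D$ there is a contraction $C$ such that
\begin{equation}\label{C}
\Lambda(m(x,y))=\Lambda(x)(C-I)\Lambda(y)\qquad(x,y\in V).
\end{equation}
\item Equation {\rm(\ref{C})} holds for some pencil defining $D$ and some contraction $C$.
\end{enumerate}
In this case $m$ is associative and $F=\Phi_m$.
\end{theorem}

Equation (\ref{C}), with $C$ unitary, and its link with $\Phi_m$ come from \cite{AHKM}. The description of bianalytic maps is proved in \cite{AHKM,HKMV} for matrix pencils under additional hypotheses, and has been conjectured in general; see \cite[\S1.1]{Mc}. We need it for arbitrary operator pencils, so we give a complete proof.

\subsection{Properties of the canonical pencil}

We use two theorems of Hamana \cite{Ham}; see also \cite[Chapter 15]{Pau}. First, the identity is the only unital completely positive map $\cA\to\cA$ which fixes $\cS$ pointwise. Second, if a copy of the operator system $\cS$ generates a $C^*$-algebra $\mathcal B$, then the identity of $\cS$ extends to a $*$-homomorphism $\mathcal B\to\cA$.

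\begin{lemma}\label{canon}
Let $D=D_\Lambda$ be nondegenerate.
\begin{enumerate}
\item The canonical pencil defines $D$, and up to $*$-isomorphism it depends only on $D$.
\item It is the image of $\Lambda\oplus0$ under a $*$-homomorphism. Hence it satisfies every $*$-polynomial relation without constant term which $\Lambda$ satisfies.
\item If $\Lambda$ is a minimal matrix pencil, then the canonical pencil is $*$-isomorphic to $\Lambda$ or to $\Lambda\oplus0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we use the argument of \cite{HKM13}, with the extra summand introduced by Zalar \cite[Theorem 2.5]{Z} to cover unbounded domains. A self-adjoint element of $M_n(\cS)$ has the form
$$\big(T\otimes I+\Lambda(Z)+\Lambda(Z)^*\big)\oplus T,\qquad T=T^*\in M_n,\quad Z\in M_n(V).$$
It is positive if and only if $T\succeq0$ and $(T+\epsilon)^{-1/2}Z(T+\epsilon)^{-1/2}\in D(n)$ for all $\epsilon>0$. So $D$ determines $\cS$ up to unital complete order isomorphism, and (1) follows.

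Part (2) is Hamana's second theorem. In (3), the $*$-homomorphism is defined on a finite-dimensional $C^*$-algebra, so it amounts to cutting down by a central projection $p\oplus p_0$. Then $p\Lambda$ defines $D$, and minimality gives $p=I$.
\end{proof}

The next lemma transfers inequalities from $\cS$ to $\cA$.

\begin{lemma}\label{order}
Let $\alpha\in M_n(\cA)$ and $\beta\in M_n(\cS)$ be self-adjoint. Assume that $s\succeq t\otimes\alpha$ implies $s\succeq t\otimes\beta$ whenever $k\in\NN$, $0\preceq t\in M_k$ and $s=s^*\in M_{kn}(\cS)$. Then $\alpha\succeq\beta$.
\end{lemma}

\begin{proof}
The elements $(s-\lambda\alpha)\oplus\lambda$, with $s\in M_n(\cS)$ and $\lambda\in\CC$, form a self-adjoint subspace of $M_n(\cA)\oplus\CC$. It contains the positive invertible element $(I-\epsilon\alpha)\oplus\epsilon$ for small $\epsilon>0$, so it is congruent to an operator system. By assumption the map
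$$\Psi:(s-\lambda\alpha)\oplus\lambda\mapsto s-\lambda\beta$$
is completely positive. By injectivity it has a completely positive extension $\Psi:M_n(\cA)\oplus\CC\to M_n(\cA)$.

The map $\Psi(\,\cdot\oplus0)$ fixes $M_n(\cS)$. In particular it fixes the scalar matrices, so it is the ampliation of a unital completely positive map on $\cA$ which fixes $\cS$. Hence it is the identity. Therefore $-\beta=\Psi(-\alpha\oplus1)=-\alpha+\Psi(0\oplus1)\succeq-\alpha$.
\end{proof}

\subsection{From contractions to bianalytic maps}

\begin{proposition}\label{construct}
Let $\Lambda$ be injective and let {\rm(\ref{C})} hold with $\|C\|\le1$. Then $m$ is associative, and $\Phi_m$ maps $D_\Lambda$ bianalytically onto $D_{\Lambda'}$, where
\begin{equation}\label{newpencil}
\Lambda'(x)=\begin{bmatrix}C\Lambda(x)&0\\(I-C^*C)^{1/2}\Lambda(x)&0\end{bmatrix}.
\end{equation}
\end{proposition}

\begin{proof}
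Put $R=C-I$. By (\ref{C}), $m$ is associative and $x\mapsto R\Lambda(x)$ is a homomorphism. Taking a Schur complement, $Y\in D_{\Lambda'}$ if and only if
$$P(Y):=(I+C\Lambda(Y))^*(I+C\Lambda(Y))-\Lambda(Y)^*\Lambda(Y)\succ0.$$

Let $X\in D_\Lambda(n)$, and suppose $(1-X)U=0$ in $M_n(V^+)$. Then $U=XU\in M_n(V)$. With $N=R\Lambda(U)$ we have $\Lambda(X)N=\Lambda(U)$, and so
$$N^*L(X)N=\Lambda(U)^*(C^*C-I)\Lambda(U)\preceq0.$$
Hence $N=0$ and $U=0$. Since $M_n(V^+)$ is finite-dimensional, $1-X$ is invertible. Likewise, if $Y\in D_{\Lambda'}$ and $(1+Y)U=0$, then $N=R\Lambda(U)$ satisfies $\Lambda(Y)N=(I+C\Lambda(Y))N=-\Lambda(U)$. Thus $N^*P(Y)N=0$, so $U=0$ and $1+Y$ is invertible.

Finally let $X,Y\in M_n(V)$ satisfy $(1-X)(1+Y)=1$. The operator $M=I+R\Lambda(Y)$ is invertible, being the image of $1+Y$ under a unital homomorphism. We have $\Lambda(X)M=\Lambda(Y)$, and therefore $M^*L(X)M=P(Y)$. So $X\in D_\Lambda$ if and only if $Y\in D_{\Lambda'}$.
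\end{proof}

\subsection{From bianalytic maps to contractions}

We need the following consequence of a theorem of Blecher, Effros and Zarikian \cite{BEZ}; see \cite[\S4.5]{BLM}.

\begin{theorem}\label{BEZ}
Let $u,v$ be linear maps on an operator space $E$. Suppose that
$$\begin{bmatrix}h\\k\end{bmatrix}\mapsto\begin{bmatrix}uh\\k\end{bmatrix}\quad\text{and}\quad\begin{bmatrix}h&k\end{bmatrix}\mapsto\begin{bmatrix}vh&k\end{bmatrix}$$
are complete contractions. Then, in the injective envelope of the Paulsen system of $E$, $u$ is a left multiplication and $v$ is a right multiplication. In particular $uv=vu$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{products}]
Clearly (2) implies (3), and (3) implies (1) by Proposition \ref{construct}. Assume (1). Let $D'=F(D)$ and let $\Lambda$ be the canonical pencil of $D$.\medskip

\noindent\textbf{Claim 1.} $m$ is associative and $F=\Phi_m$.\medskip

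Fix $X\in D(n)$ and $y\in V$ with $\|\Lambda(y)\|\le\frac12$. The embedding $h\mapsto L(X)^{-1/2}\Lambda(h)$ makes the space of columns $E=V^n$ an operator space. For $h\in M_{p\times q}(E)$,
\begin{equation}\label{Enorm}
\|h\|<1\quad\Leftrightarrow\quad\begin{bmatrix}I_p\otimes X&h\\0&0\end{bmatrix}\in D.
\end{equation}
There are linear maps $\Delta_1,\Delta_2$ on $E$ such that, for $h,k\in M_p(E)$,
\begin{equation}\label{blocks}
F\begin{bmatrix}I_p\otimes X&h&0&k\\0&0&I_p\otimes y&0\\0&0&0&0\\0&0&0&0\end{bmatrix}
=\begin{bmatrix}I_p\otimes F(X)&\Delta_1h&\Delta_2h&\Delta_1k\\0&0&I_p\otimes y&0\\0&0&0&0\\0&0&0&0\end{bmatrix}
\end{equation}
whenever the argument lies in $D$. Indeed, near $0$ this holds with
$$\Delta_1h=\sum_jf_j(X,\ldots,X,h),\qquad\Delta_2h=\sum_jf_j(X,\ldots,X,h,y).$$
These maps are blocks of first and second derivatives of $F$, so they extend holomorphically to $X\in D(n)$. Then (\ref{blocks}) persists by the identity theorem, as the levels of $D$ are convex. The map $\Delta_1$ is invertible, its inverse being the corresponding map for $F^{-1}$.

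Suppose $\|[\,2h\ \ k\,]\|<1$. Since $(I-\Lambda(y)\Lambda(y)^*)^{-1}\preceq4$, a Schur complement shows that the argument in (\ref{blocks}) lies in $D$. Deleting the second block row and column of its image gives a point of $D'$. Applying $F^{-1}$ to this point and using (\ref{Enorm}), we get $\|[\,\Delta_1^{-1}\Delta_2h\ \ k\,]\|<1$. So $v=\frac12\Delta_1^{-1}\Delta_2$ satisfies the hypothesis of Theorem \ref{BEZ}.

For $t\in M_n$, the map $u:h\mapsto th$ is implemented by left multiplication with $L(X)^{-1/2}(t\otimes I)L(X)^{1/2}$. It therefore satisfies the other hypothesis when $t$ is small. Thus $\Delta_1^{-1}\Delta_2$ commutes with $M_n$, and so it acts on all entries of a column by one linear map $v_X:V\to V$. For $X\oplus0$ in place of $X$, the maps $\Delta_1,\Delta_2$ are direct sums. Hence $v_X=v_0=m(\cdot,y)$.

We have shown that $\Delta_2h=\Delta_1m(h,y)$. Take $X$ with small entries $x_1,\ldots,x_{n-1}$ on the superdiagonal and zeros elsewhere, and take $h=(0,\ldots,0,x_n)^t$. The first entries give
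$$f_{n+1}(x_1,\ldots,x_n,y)=f_n(x_1,\ldots,x_{n-1},m(x_n,y)).$$
In particular $f_3(x,y,z)=m(x,m(y,z))$. The same argument for the map $X\mapsto F(X^t)^t$ between the transposed domains gives $f_3(x,y,z)=m(m(x,y),z)$. So $m$ is associative and $F(X)=X+X^2+\cdots$ near $0$. By the identity theorem, $(1-X)(1+F(X))=1$ on $D$.\medskip

\noindent\textbf{Claim 2.} If $\left[\begin{smallmatrix}Z&H\\K&0\end{smallmatrix}\right]\in D$, then $Z+m(H,K)\in D$.\medskip

The upper left block $Y$ of the image of this point under $F$ lies in $D'$. By Claim 1 and block inversion, $1+Y=(1-Z-m(H,K))^{-1}$. Hence $Z+m(H,K)=F^{-1}(Y)$.\medskip

Now let $h$ be the column and $k$ the row formed by the standard basis of $V$. Put $H=\left[\begin{smallmatrix}h\\0\end{smallmatrix}\right]\in M_{2g\times1}(V)$ and $K=[\,0\ \ k\,]\in M_{1\times2g}(V)$, and
$$\tau=\Lambda(H)+\Lambda(K)^*,\qquad\alpha=\tau\tau^*,\qquad\beta=-\Lambda(m(H,K))-\Lambda(m(H,K))^*.$$
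We check the hypothesis of Lemma \ref{order}. Let $s\succeq t\otimes\alpha$ with $t\succeq0$. Then $s\succeq0$, so $s=T\otimes I+\Lambda(Z)+\Lambda(Z)^*$ with $T\succeq0$. For $\epsilon>0$ and $\gamma=(T+\epsilon)^{-1/2}$, the inequality $\gamma(s+\epsilon-t\otimes\alpha)\gamma\succ0$ says that
$$\begin{bmatrix}\gamma Z\gamma&\gamma(t^{1/2}\otimes H)\\(t^{1/2}\otimes K)\gamma&0\end{bmatrix}\in D.$$
Claim 2 gives $\gamma(s+\epsilon-t\otimes\beta)\gamma\succ0$, and hence $s\succeq t\otimes\beta$. By Lemma \ref{order},
$$\alpha-\beta=\begin{bmatrix}\Lambda(h)\Lambda(h)^*&G\\G^*&\Lambda(k)^*\Lambda(k)\end{bmatrix}\succeq0,\qquad G=\Lambda(h)\Lambda(k)+\Lambda(m(h,k)).$$
The off-diagonal entry of such a positive block matrix factors as $G=\Lambda(h)C\Lambda(k)$ with $\|C\|\le1$. This is (\ref{C}).
\end{proof}

Let $\cC(D)$ be the set of all $m$ satisfying the conditions of Theorem \ref{products}.

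\begin{corollary}\label{convex}
Let $D$ be a nondegenerate LOI domain. The set $\cC(D)$ is compact and convex, contains $0$, and is invariant under conjugation by linear automorphisms of $D$. For $m\in\cC(D)$ we have $\cC(\Phi_m(D))=\cC(D)-m$.
\end{corollary}

\begin{proof}
By Theorem \ref{products}(2), $\cC(D)$ is a continuous affine image of a convex set of contractions which is compact in the weak operator topology. The rest follows from Theorem \ref{products}(1), since quadratic terms of normalized maps add under composition.
\end{proof}

\section{Automorphisms of circular domains}\label{sec-circ}

We first construct the maps $\varphi_b$ and give a criterion for membership in $V_s$. Neither step uses circularity. We then prove Theorem \ref{main-circ} and derive its consequences.

\subsection{M\"obius transformations}

\begin{proposition}\label{mobius}
Let $D$ be a nondegenerate LOI domain and $b\in D(1)\cap V_s$. Then the formula in Theorem \ref{main-circ}(1) defines an automorphism of $D$.
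\end{proposition}

\begin{proof}
Since $B^2=0$ and $I+B+B^*\succ0$, we have $\|B\|<1$. The operators $d_l=(I-BB^*)^{1/2}$ and $d_r=(I-B^*B)^{1/2}$ are invertible and commute. By (\ref{sym}),
$$\Lambda(x)d_l=\Lambda(x)=d_r\Lambda(x),$$
and $\Lambda(Tx)=d_l\Lambda(x)d_r$ defines an invertible linear map $T$ on $V$.

Put $J=B-B^*$. Then $d_ld_r=(I+J^2)^{1/2}$, so $C=d_ld_r+J$ is unitary. We have $C\Lambda(y)=(d_l-B^*)\Lambda(y)$, and hence
$$\Lambda(x)(C-I)\Lambda(y)=-\Lambda(x)B^*\Lambda(y)=\Lambda(m(x,y))$$
for a product $m$ on $V$. By Proposition \ref{construct}, $\Phi_m$ maps $D$ bianalytically onto $D_{C\Lambda}$. As $x\mapsto-B^*\Lambda(x)$ is a homomorphism, $\Lambda(\Phi_m(X))=\Lambda(X)(I+B^*\Lambda(X))^{-1}$. Thus $\varphi_b=b+T\Phi_m$.

The operator $M=d_r+B=d_r(I+B)$ is invertible. Using $B^*d_l=d_rB^*$ we find
$$M^*M=I+B+B^*,\qquad\Lambda(y)M=\Lambda(y)d_r,\qquad M^*C\Lambda(y)=d_l\Lambda(y).$$
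Therefore $M^*\big(I+C\Lambda(Y)+\Lambda(Y)^*C^*\big)M=L(b+TY)$. So $Y\mapsto b+TY$ maps $D_{C\Lambda}$ onto $D$.
\end{proof}

\subsection{Opposite products}

\begin{lemma}\label{opposite}
Let $D$ be a nondegenerate LOI domain with canonical pencil $\Lambda$. Suppose that $m$ and $-m$ belong to $\cC(D)$, that $m(e,e)=e$, and that $\lambda e\in D(1)$ for $|\lambda|<1$. Then $e\in V_s$, the operator $a=\Lambda(e)$ is a partial isometry, and
$$\Lambda(m(e,x))=aa^*\Lambda(x)\qquad(x\in V).$$
\end{lemma}

\begin{proof}
The numerical radius of $a$ is at most $\frac12$, so $\|a\|\le1$. Let $C_\pm$ be contractions associated with $\pm m$ by (\ref{C}). Put $K=\frac12(C_+-C_-)$ and $M=\frac12(C_++C_-)$. Then
\begin{equation}\label{KM}
\Lambda(x)K\Lambda(y)=\Lambda(m(x,y)),\qquad\Lambda(x)M\Lambda(y)=\Lambda(x)\Lambda(y).
\end{equation}
In particular $aKa=a$. So $Ka$ is a contractive idempotent with the same kernel as $a$, that is, the orthogonal projection onto $(\ker a)^\perp$.

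For $\xi\perp\ker a$ we get $\|\xi\|=\|Ka\xi\|\le\|a\xi\|\le\|\xi\|$. Hence $a$ is a partial isometry and $Ka=a^*a$. Moreover, $\xi$ is the midpoint of $C_+a\xi$ and $-C_-a\xi$, which have norm at most $\|\xi\|$. Both vectors therefore equal $\xi$, and so $Ma=0$. The same argument for the adjoints gives $aK=aa^*$ and $aM=0$.

The second identity in (\ref{KM}) now yields $\Lambda(x)a=a\Lambda(x)=0$. The first yields $\Lambda(m(e,y))=aa^*\Lambda(y)$ and
$$\Lambda\big(m(x,m(e,y))\big)=\Lambda(x)Kaa^*\Lambda(y)=\Lambda(x)a^*\Lambda(y).$$
Thus $e$ satisfies (\ref{sym}).
\end{proof}

\subsection{Proof of Theorem \ref{main-circ}}\label{proof-circ}

By H.~Cartan's theorem, the biholomorphic self-maps of a bounded domain in $V$ form a Lie group, whose Lie algebra consists of the complete holomorphic vector fields. For circular domains we use the following results of \cite{KU,BKU}. Part (3) is the spectral theorem for positive hermitian Jordan triple systems \cite[\S3]{Loos}.

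\begin{theorem}\label{BKU}
Let $\mathcal D\subset V$ be a bounded convex circular domain. There are a complex subspace $W\subseteq V$ and a map $V\times W\times V\to V$, $(x,c,y)\mapsto\{xcy\}$, symmetric bilinear in $x,y$ and conjugate linear in $c$, with the following properties.
\begin{enumerate}
\item The vector fields $\xi_c(x)=c-\{xcx\}$, $c\in W$, are complete. Every complete holomorphic vector field is the sum of some $\xi_c$ and a linear field.
\item Every biholomorphic self-map of $\mathcal D$ has the form $\exp(\xi_c)\circ T$ with $c\in W$ and $T$ linear.
\item Every $c\in W$ can be written as $\sum_{j=1}^r\lambda_je_j$, where $\lambda_1>\cdots>\lambda_r>0$, $0\neq e_j\in W$, and $\{e_ie_je_k\}$ equals $e_j$ if $i=j=k$ and $0$ otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main-circ}]
Part (1) is Proposition \ref{mobius}.

We prove (2). Apply Theorem \ref{BKU} to $D(1)$. Let $G$ be the closure of $\{\varphi|_{D(1)}\colon\varphi\in\Aut(D)\}$ in the group of biholomorphic self-maps of $D(1)$, and let $\mathfrak g$ be its Lie algebra. Since $\cC(D)$ is compact, for each $\gamma\in G$ there is $m\in\cC(D)$ with
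\begin{equation}\label{jet}
\gamma(x)=\gamma(0)+\gamma'(0)\big(x+m(x,x)\big)+O(|x|^3).
\end{equation}

Let $U=\{c\in W\colon\xi_c\in\mathfrak g\}$. It is a complex subspace, because $G$ contains the rotations $R_\theta(x)=e^{i\theta}x$. For $c\in U$, the bracket $[\xi_c,\xi_{ic}]$ has only terms of odd degree. By Theorem \ref{BKU}(1) it is therefore the linear field $\pm4i\{ccx\}$. Its bracket with $\xi_c$ has only terms of even degree and takes the value $\pm4i\{ccc\}$ at $0$. Hence
\begin{equation}\label{cube}
c\in U\quad\Rightarrow\quad\{ccc\}\in U.
\end{equation}

Fix $\varphi\in\Aut(D)$, and write $\varphi|_{D(1)}=\exp(\xi_c)\circ T$ with $c=\sum_j\lambda_je_j$ as in Theorem \ref{BKU}. The field $\xi_c$ is tangent to $\Span\{e_1,\ldots,e_r\}$. On points $\sum_j\zeta_je_j$ the map $\exp(\xi_c)$ acts by
$$\zeta_j\mapsto\frac{\zeta_j+\beta_j}{1+\beta_j\zeta_j},\qquad\beta_j=\tanh\lambda_j.$$
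In particular $\varphi(0)=\sum_j\beta_je_j$.\medskip

\noindent\textbf{Claim 1.} Each $e_j$ lies in $U$.\medskip

The one-parameter group $\varphi R_\theta\varphi^{-1}=\exp(\xi_c)R_\theta\exp(-\xi_c)$ lies in $G$. Its generator takes at $0$ the value $c'=-i\sum_j\mu_je_j$, where the numbers $\mu_j=\beta_j/(1-\beta_j^2)$ are positive and distinct. The generator is the sum of $\xi_{c'}$ and a linear field. Conjugation by $R_\pi$ changes the sign of the first summand and fixes the second, so $c'\in U$. By (\ref{cube}), $\sum_j\mu_j^{3^k}e_j\in U$ for all $k$. Dividing by $\mu_1^{3^k}$ and letting $k\to\infty$ gives $e_1\in U$. The other $e_j$ follow in turn.\medskip

\noindent\textbf{Claim 2.} Each $e=e_j$ lies in $V_s$.\medskip

For $t\in\RR$ and $s=\tanh t$, the map $\exp(t\xi_e)\in G$ sends $\lambda e$ to $\frac{\lambda+s}{1+s\lambda}e$. So $se\in D(1)$ for $-1<s<1$, and by circularity $\lambda e\in D(1)$ for $|\lambda|<1$. By (\ref{jet}) there is $m_s\in\cC(D)$ with $m_s(e,e)=-se$. Letting $s\to-1$ we obtain $m\in\cC(D)$ with $m(e,e)=e$. Conjugation by $R_\pi$ shows that $-m\in\cC(D)$. Lemma \ref{opposite} proves the claim.\medskip

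Thus $b=\varphi(0)\in V_s$, and $\psi=\varphi_b^{-1}\circ\varphi$ fixes $0$. Such a map is linear by \cite[Theorem 4.4]{HKM11}. In our setting Cartan's argument for this reads as follows. The automorphism $R_{-\theta}\psi^{-1}R_\theta\psi$ is normalized, so it equals $\Phi_m$ for some $m$. Its iterates show that $km\in\cC(D)$ for all $k\in\NN$, whence $m=0$. So $\psi$ commutes with the rotations and is linear. Uniqueness in (2) holds because $b=\varphi(0)$.

For (3), let $b,c,d\in V_s$, and define $f\in V$ by $\Lambda(f)=\Lambda(b)\Lambda(c)^*\Lambda(d)$. Then $f$ satisfies the first condition in (\ref{sym}). It also satisfies the second, since
$$\Lambda(x)\Lambda(f)^*\Lambda(y)=\big(\Lambda(x)\Lambda(d)^*\Lambda(c)\big)\Lambda(b)^*\Lambda(y).$$
Hence $\Lambda(V_s)$ is a finite-dimensional ternary ring of operators. It is a corner of a finite-dimensional $C^*$-algebra, and so it is completely isometric to a direct sum of spaces $M_{p\times q}$. For $X\in M_n(V_s)$ we have $\Lambda(X)^2=0$, so $X\in D(n)$ if and only if $\|\Lambda(X)\|<1$.
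\end{proof}

\subsection{A normal form and the Reinhardt case}

\begin{corollary}\label{normal}
A bounded circular LOI domain $D$ has a nonlinear automorphism if and only if it is defined by a pencil $\Lambda$ on a space $\cH_1\oplus\cH_1\oplus\cH_2$, $\cH_1\neq0$, with
$$\Lambda(V)=\left\{\begin{bmatrix}0&z&u\\0&0&0\\0&w&y\end{bmatrix}\colon z\in\mathcal Z,\ u\in\mathcal U,\ w\in\mathcal W,\ y\in\mathcal Y\right\},$$
where $\mathcal Z$ is an algebra containing $I_{\cH_1}$, and $\mathcal U,\mathcal W,\mathcal Y$ are spaces of operators such that
$$\mathcal Z\,\mathcal U\subseteq\mathcal U,\qquad\mathcal W\mathcal Z\subseteq\mathcal W,\qquad\mathcal W\,\mathcal U\subseteq\mathcal Y.$$
For a free spectrahedron, $\Lambda$ can be taken to be a minimal matrix pencil.
\end{corollary}

\begin{proof}
For such a pencil, the point with $z=I$ and $u=w=y=0$ satisfies (\ref{sym}). By Lemma \ref{canon}(2) it lies in $V_s$, so $V_s\neq0$.

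Conversely, let $V_s\ne0$, and let $\Lambda$ be canonical or minimal. The ternary ring $\Lambda(V_s)$ contains a partial isometry $a\neq0$. By (\ref{sym}), the projections $aa^*$ and $a^*a$ are orthogonal, and $\Lambda(x)aa^*=a^*a\Lambda(x)=0$. Identifying their ranges by means of $a$ gives the displayed block pattern. The four blocks vary independently, because $\Lambda(V)$ is invariant under left multiplication by $aa^*$ and right multiplication by $a^*a$. The operator $\Lambda(x)a^*\Lambda(x')\in\Lambda(V)$ has blocks $zz'$, $zu'$, $wz'$, $wu'$, which gives the remaining assertions.
\end{proof}

\begin{corollary}\label{reinhardt}
Let $D$ be a bounded Reinhardt LOI domain with canonical pencil $\sum_jA_jx_j$. Then $V_s$ is spanned by the coordinate vectors whose index $j$ satisfies
$$A_jA_k=A_kA_j=0,\qquad A_jA_j^*A_k,\ A_kA_j^*A_j\in\CC A_k\qquad\text{for all }k,$$
and $A_kA_j^*A_l=0$ for all $k,l\neq j$.
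\end{corollary}

\begin{proof}
The orbit $D(1)\cap V_s$ is invariant under the torus, so $V_s$ is spanned by coordinate vectors. By Lemma \ref{canon}(1), the torus acts on $C^*(A_1,\ldots,A_g)$ by $*$-automorphisms $A_k\mapsto\gamma_kA_k$. The element $A_kA_j^*A_l$ transforms by the character $\gamma_k\bar\gamma_j\gamma_l$, which is a coordinate character only if $k=j$ or $l=j$. So (\ref{sym}) reduces to the stated conditions.
\end{proof}

\subsection{Proof of Theorem \ref{main-conj}}\label{proof-conj}

Let $g\le2$ and use the normal form of Corollary \ref{normal}. At most one of $\mathcal U,\mathcal W,\mathcal Y$ is nonzero. If $\mathcal Y=0$, then $\Lambda(x)\Lambda(x')=0$ for all $x,x'$, and $D$ is a spectraball. If $\mathcal Y\neq0$, then $\mathcal Z=\CC I$ and $\mathcal U=\mathcal W=0$. In that case $D$ is the product of the free disc and the domain defined by $\mathcal Y$. This proves (1). Part (2) is the following example.

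\begin{example}
Let $g\ge3$, let $E_{ij}$ be the matrix units of $M_{g+1}$, and put
$$\Lambda(x)=E_{12}x_1+E_{13}x_2+\sum_{k=3}^gE_{k,k+1}x_k.$$
Then $D=D_\Lambda$ is bounded and Reinhardt, and it has no spectraball summand. For $|\beta|<1$ it has the automorphism
$$X\mapsto\Big((X_1+\beta)(1+\bar\beta X_1)^{-1},\ \sqrt{1-|\beta|^2}\,(1+\bar\beta X_1)^{-1}X_2,\ X_3,\ldots,X_g\Big).$$
For $g=3$ the domain is given by $\|X_3\|<1$ and $X_1X_1^*+X_2(I-X_3X_3^*)^{-1}X_2^*\prec I$.
\end{example}

\begin{proof}
The $2\times2$ principal blocks of $L(X)$ show that $\|X_j\|<1$ on $D$. The matrix units occurring in $\Lambda$ are the edges of a tree on $g+1$ vertices. Hence rotations of the coordinates are implemented by diagonal unitaries, and $\Lambda(V)$ generates $M_{g+1}$ as a $C^*$-algebra. In particular $\Lambda$ is minimal. The point $b=(\beta,0,\ldots,0)$ satisfies (\ref{sym}), and the displayed map is $\varphi_b$.

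Suppose $D=D_{\Lambda_1}\cap D_{\Lambda_2}$ for matrix pencils with $\Lambda_1(x)\Lambda_1(y)=0$ for all $x,y$. By Lemma \ref{canon}, $\Lambda$ is the image of $\Lambda_1\oplus\Lambda_2\oplus0$ under an irreducible representation. So it is unitarily equivalent to a direct summand of $\Lambda_1$ or of $\Lambda_2$. The first is impossible, since $E_{13}E_{34}\ne0$. Hence $D_{\Lambda_2}\subseteq D$, that is, $D_{\Lambda_2}=D$.
\end{proof}

\section{Domains with a cocompact automorphism group}\label{sec-cocpt}

Here we prove Theorem \ref{main-cocpt}. The idea is to show that $D$ is bianalytic to the unit ball of an operator space, and then to apply Theorem \ref{main-circ}. The ball is built step by step, each step consisting of two rescalings and an application of Lemma \ref{opposite}.

Until Subsection \ref{sub-unbounded}, $D$ is a bounded cocompact LOI domain, and $\cR$ is the set of LOI domains bianalytic to $D$. All members of $\cR$ are nondegenerate, by Liouville's theorem.

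\subsection{Limits of LOI domains}

Let $\Omega=D_\Lambda$ be nondegenerate and $a\in\Omega(1)$. The pencil $\Lambda^a=L(a)^{-1/2}\Lambda L(a)^{-1/2}$ defines the translate $\Omega-a$. Put $\|x\|_{\Omega,a}=\|\Lambda^a(x)\|$. Then $\|x\|_{\Omega,a}<1$ if and only if $\left[\begin{smallmatrix}a&x\\0&a\end{smallmatrix}\right]\in\Omega(2)$, so this norm does not depend on the pencil. A free map $F$ sends this matrix to $\left[\begin{smallmatrix}F(a)&F'(a)x\\0&F(a)\end{smallmatrix}\right]$ \cite{HKM11,KVV}. For bianalytic $F$ it follows that
\begin{equation}\label{isometry}
\|F'(a)x\|_{F(\Omega),F(a)}=\|x\|_{\Omega,a}.
\end{equation}

Fix a free ultrafilter on $\NN$, along which all limits are taken. A sequence $(\Omega_k)$ of LOI domains is \textbf{tame} if the norms $\|\cdot\|_{\Omega_k,0}$ are equivalent to the Euclidean norm, uniformly in $k$. For such a sequence put
$$\lim\Omega_k=\{X\colon\text{there is }r>1\text{ with }rX\in\Omega_k\text{ for almost all }k\}.$$
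If $\Lambda_k$ is any pencil defining $\Omega_k$, then the ultraproduct of the $\Lambda_k$ is injective and defines $\lim\Omega_k$. This follows from $L_k(rX)=rL_k(X)-(r-1)I$.

\begin{lemma}\label{limits}
Let $(\Omega_k)$ be tame and $\Omega=\lim\Omega_k$.
\begin{enumerate}
\item If $m_k\in\cC(\Omega_k)$, then $m=\lim m_k$ exists and lies in $\cC(\Omega)$, and $\Phi_m(\Omega)=\lim\Phi_{m_k}(\Omega_k)$.
\item If all $\Omega_k$ belong to $\cR$, then so does $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{C}) the $m_k$ are bounded. The sequence $(\Phi_{m_k}(\Omega_k))$ is tame, since $\|\Lambda'(x)\|=\|\Lambda(x)\|$ in (\ref{newpencil}). Formulas (\ref{C}) and (\ref{newpencil}) pass to ultraproducts, so (1) follows from Proposition \ref{construct}.

For (2), cocompactness gives bianalytic maps $G_k:D\to\Omega_k$ and points $b_k$ in a fixed compact subset of $D(1)$ with $G_k(b_k)=0$. By (\ref{isometry}), the maps $T_k=G_k'(b_k)$ and their inverses are bounded. Let $b=\lim b_k$ and $T=\lim T_k$. By Theorem \ref{products}, $\Omega_k=T_k\Phi_{m_k}(D-b_k)$ for some $m_k\in\cC(D-b_k)$. Since $\lim(D-b_k)=D-b$, part (1) gives $\Omega=T\Phi_m(D-b)$.
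\end{proof}

\subsection{Splittings}

A \textbf{splitting} of a nondegenerate LOI domain $\Omega$ is a linear idempotent $\pi$ on $V$ such that some pencil defining $\Omega$ satisfies
\begin{equation}\label{split}
\Lambda(x)\Lambda(\pi y)=0,\qquad\Lambda(\pi x)^*\Lambda(y-\pi y)=0\qquad(x,y\in V).
\end{equation}
By Lemma \ref{canon}, the canonical pencil then satisfies (\ref{split}) too. These relations are equivalent to the existence of an orthogonal projection $Q$ with
\begin{equation}\label{Q}
\Lambda(x)Q=0,\qquad Q\Lambda(x)=\Lambda(\pi x)\qquad(x\in V).
\end{equation}
One may take the projection onto the closed span of the ranges of the $\Lambda(\pi x)$. The maps $\rho_\theta=1-\pi+e^{i\theta}\pi$ are automorphisms of $\Omega$, implemented by the unitaries $I-Q+e^{i\theta}Q$.

\begin{lemma}\label{splitstable}
Let $\pi$ be a splitting of $\Omega\in\cR$.
\begin{enumerate}
\item If $m\in\cC(\Omega)$ is invariant under conjugation by all $\rho_\theta$, then $\pi$ is a splitting of $\Phi_m(\Omega)$.
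\item Let $0\ne e\in\ker\pi$. Let $a_k\in\Omega(1)\cap\CC e$ and $e_k\in\CC e$ satisfy $1\le\|e_k\|_{\Omega,a_k}\le2$. Then there are invertible linear maps $T_k$ with $T_ke=e_k$ such that the sequence $\Omega_k=T_k^{-1}(\Omega-a_k)$ is tame and $\pi$ is a splitting of $\lim\Omega_k\in\cR$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda$ be the canonical pencil. For (1), let $y\in\pi V$. If $x\in\pi V$, then $\rho_\theta m(x,y)=e^{2i\theta}m(x,y)$, so $m(x,y)=0$. If $x\in\ker\pi$, then $m(x,y)\in\pi V$, and
$$\Lambda(m(x,y))=Q\Lambda(x)(C-I)\Lambda(y)=0.$$
Hence $\Lambda(x)C\Lambda(\pi y)=0$ for all $x,y\in V$. So the pencil $\Lambda'$ of (\ref{newpencil}) satisfies the first relation in (\ref{split}). It satisfies the second because $\Lambda'(x)^*\Lambda'(y)=\Lambda(x)^*\Lambda(y)\oplus0$.

For (2), note that $L(a_k)$ commutes with $Q$, so $\Lambda^{a_k}$ satisfies (\ref{Q}). Therefore $\pi$ and $1-\pi$ are contractive for $\|\cdot\|_{\Omega,a_k}$. By the Hahn--Banach theorem there is a contractive projection of $\ker\pi$ onto $\CC e$. Form a basis of $V$ from $e_k$, an Auerbach basis of the kernel of this projection, and an Auerbach basis of $\pi V$. Its vectors and its coordinate functionals are bounded uniformly in $k$. Let $T_k$ map a fixed basis, starting with $e$ and adapted to $\ker\pi\oplus\pi V$, onto this one. Then $(\Omega_k)$ is tame and $T_k$ commutes with $\pi$. The pencils $\Lambda^{a_k}\circ T_k$ and their ultraproduct satisfy (\ref{split}). Finally, $\lim\Omega_k\in\cR$ by Lemma \ref{limits}.
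\end{proof}

\subsection{Proof of Theorem \ref{main-cocpt}}\label{proof-cocpt}

A product of matrix balls has $V_s=V$, so (3) implies (2) by Proposition \ref{mobius}. Clearly (2) implies (1). Assume (1).

The zero map is a splitting of $D$. Among all splittings of members of $\cR$ choose one, $\pi$, of maximal rank. We show that $\pi=\mathrm{id}$. Suppose not.

Put $\Pi=\{\lambda\colon\operatorname{Re}\lambda>-\frac12\}$, and write $\Sigma(\Omega,e)=\{\lambda\colon\lambda e\in\Omega(1)\}$. If $\Sigma(\Omega,e)$ lies between the disc $|\lambda|<\frac12$ and $\Pi$, then $\Lambda(e)$ has numerical radius $1$, and so $1\le\|e\|_{\Omega,0}\le2$.\medskip

\noindent\textbf{Claim 1.} There are $\Omega\in\cR$ with splitting $\pi$ and $e\in\ker\pi$ such that $\Sigma(\Omega,e)=\Pi$.\medskip

Take any $\Omega\in\cR$ with splitting $\pi$ and any $0\neq e\in\ker\pi$. The convex open set $\Sigma(\Omega,e)$ is not $\CC$. After multiplying $e$ by a scalar, $-1$ is a boundary point nearest to $0$. Then $\Sigma(\Omega,e)$ contains the unit disc and lies in $\{\operatorname{Re}\lambda>-1\}$. Put $a_k=(\frac1k-1)e$ and $e_k=\frac2ke$. We have
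$$\{\lambda\colon|2\lambda+1-k|<k\}\subseteq\Sigma(\Omega-a_k,e_k)\subseteq\Pi,$$
and the discs on the left increase to $\Pi$. The limit provided by Lemma \ref{splitstable}(2) proves the claim.\medskip

\noindent\textbf{Claim 2.} In Claim 1 we can also arrange that $m(e,e)=-2e$ for some $m\in\cC(\Omega)$.\medskip

Let $\Omega$ and $e$ be as in Claim 1. Since $D$ is bounded, there is a normalized bianalytic map $F$ from $\Omega$ onto a bounded LOI domain $D'=D_{\Lambda'}$. By Theorem \ref{products}, $f(\lambda)=F(\lambda e)$ is rational. It is bounded on $\Pi$, so it is holomorphic at infinity:
$$f(\lambda)=c_0+c_1\lambda^{-1}+c_2\lambda^{-2}+\cdots.$$
Put $a_k=ke$ and $e_k=(2k+1)e$, so that $\Sigma(\Omega-a_k,e_k)=\Pi$. Let $m_k\in\cC(\Omega-a_k)$ be the quadratic term of $X\mapsto F'(a_k)^{-1}(F(a_k+X)-F(a_k))$. Then
$$F'(a_k)\big(m_k(e_k,e_k)+2e_k\big)=\tfrac12(2k+1)^2f''(k)+2(2k+1)f'(k)=O(k^{-2}),$$
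because the leading terms $\pm4c_1/k$ cancel.

Let $L'=I+\Lambda'+\Lambda'^*$. For a unit vector $\xi$, the function $\langle L'(f(\lambda))\xi,\xi\rangle$ is positive and harmonic on $\Pi$, and equals $1$ at $0$. Harnack's inequality gives $L'(f(k))\succeq(2k+1)^{-1}I$. Hence $\|x\|_{D',f(k)}\le(2k+1)\|\Lambda'(x)\|$. By (\ref{isometry}),
$$\|m_k(e_k,e_k)+2e_k\|_{\Omega,a_k}=O(k^{-1}).$$
Now apply Lemma \ref{splitstable}(2), transport $m_k$ to $\Omega_k$ by $T_k$, and pass to the limit using Lemma \ref{limits}(1). This proves the claim.\medskip

Take $\Omega$, $e$ and $m$ as in Claim 2. By Corollary \ref{convex} we may average $m$ over the maps $\rho_\theta$. Since they fix $e$, we still have $m(e,e)=-2e$. By the same corollary, $\frac12m\in\cC(\Omega)$, and the domain $\Omega'=\Phi_{m/2}(\Omega)\in\cR$ satisfies $\pm\frac12m\in\cC(\Omega')$. By Lemma \ref{splitstable}(1), $\pi$ is a splitting of $\Omega'$. Since $\Phi_{m/2}(\lambda e)=\frac{\lambda}{1+\lambda}e$, the set $\Sigma(\Omega',e)$ contains the unit disc.

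Lemma \ref{opposite} thus applies to $\Omega'$, $e$ and $-\frac12m$. Let $\Lambda$ be the canonical pencil of $\Omega'$, let $Q$ be as in (\ref{Q}), and put $a=\Lambda(e)$. Then $a$ is a partial isometry with $Qa=0$, so $Q'=Q+aa^*$ is a projection. Moreover,
$$\Lambda(x)Q'=0,\qquad Q'\Lambda(x)=\Lambda(\pi'x),\qquad\text{where }\pi'x=\pi x-\tfrac12m(e,x).$$
So $\pi'$ is a splitting of $\Omega'$ whose range contains $\pi V$ and $e$. This contradicts the choice of $\pi$.

Hence $\pi=\mathrm{id}$. The corresponding $\Omega\in\cR$ is defined by an injective pencil with $\Lambda(x)\Lambda(y)=0$ for all $x,y$. So $\Omega=\{X\colon\|\Lambda(X)\|<1\}$ is bounded and circular. It is also cocompact.\medskip

\noindent\textbf{Claim 3.} The symmetric part of $\Omega$ is $V$.\medskip

Let $p$ be an exposed point of $\overline{\Omega(1)}$. Choose a linear functional $\ell$ such that $\operatorname{Re}\ell$ attains its maximum over $\overline{\Omega(1)}$ only at $p$. By cocompactness and Montel's theorem, there are points $y_k\to y\in\Omega(1)$ and maps $\psi_k\in\Aut(\Omega)$ such that $\psi_k(y_k)\to p$ and $\psi_k$ converges locally uniformly on $\Omega(1)$ to a holomorphic map $\psi$. The function $\operatorname{Re}\ell\circ\psi$ attains its maximum at $y$, so $\psi\equiv p$. By Theorem \ref{main-circ}, $p=\lim\psi_k(0)\in V_s$. A compact convex set is the closed convex hull of its exposed points, so $V_s=V$.\medskip

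By Theorem \ref{main-circ}(3), $\Omega$ is linearly equivalent to a product of matrix balls.\qed

\subsection{The unbounded case}\label{sub-unbounded}

Boundedness entered the proof in Claim 2. It cannot be weakened to nondegeneracy.

\begin{example}\label{unbounded}
Let $V$ be the space of complex symmetric $2\times2$ matrices, and let $\Lambda:V\to M_2$ be the inclusion. In the variable $Z=X+\frac12I$, the domain $D_\Lambda$ is given by $Z+Z^*\succ0$. The free automorphisms $Z\mapsto SZS^t+iR$, with $S\in GL_2(\RR)$ and $R$ real symmetric, act transitively on $D_\Lambda(1)$. However, $D_\Lambda(1)$ is the Siegel half-space, an irreducible symmetric domain of dimension $3$ and rank $2$. It is not biholomorphic to a product of domains of type I. So $D_\Lambda$ is not bianalytic to a product of matrix balls. By Theorem \ref{main-cocpt} it is not bianalytic to any bounded LOI domain, although its first level is biholomorphic to a bounded convex domain.
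\end{example}

\end{document}
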